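\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\RM}{RM}

\begin{document}
\title{Optimal additive codes of Hermitian and alternating matrices in the rank metric}
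\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank-metric codes consisting of bilinear or sesquilinear forms have been studied since the work of Delsarte and Goethals in 1975. The largest size of an additive code is known for unrestricted and for symmetric matrices. It was left open for Hermitian matrices of even order and even minimum rank, and for alternating matrices of even order. We determine it in both cases, over every finite field. The Hermitian codes are obtained by evaluating self-adjoint Ore polynomials at a place of degree two, and the same polynomials give MRD codes that are not twisted Gabidulin codes. The alternating case follows from a Chevalley--Warning theorem in terms of syzygies.
\end{abstract}

\section{Introduction}

Codes whose words are matrices, and whose distance is the rank of the difference, go back to the 1970s. Delsarte and Goethals \cite{DG75} used alternating matrices to construct subcodes of the second order Reed--Muller code, and Delsarte \cite{D78} then treated unrestricted matrices. The theory for symmetric and Hermitian matrices is due to Schmidt \cite{S10,S15,S18}. In each of these four families, the first question is how large a code can be.

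Let $q=p^e$ with $p$ prime. We write $\Her_n$ for the set of $n\times n$ matrices $X$ over $\F_{q^2}$ with $X_{ml}=X_{lm}^q$ for all $l,m$. We write $\Alt_n$ for the set of skew-symmetric $n\times n$ matrices over $\F_q$ with zero diagonal.

\begin{definition}
Let $\mathcal X$ be an additive group of matrices. A \emph{$d$-code} in $\mathcal X$ is a subset $\cC$ such that $\rk(X-Y)\ge d$ for all distinct $X,Y\in\cC$. It is \emph{additive} if it is a subgroup. The largest size of an additive $d$-code in $\mathcal X$ is denoted by $\cA(\mathcal X,d)$.
\end{definition}

For unrestricted $n\times n$ matrices over $\F_q$ this number is $q^{n(n-d+1)}$ \cite{D78}, and codes of that size are called maximum rank distance (MRD) codes. For symmetric matrices it was determined for all parameters in \cite{S10,S15}.

For Hermitian matrices, Schmidt \cite[Thm.~1]{S18} proved that
\begin{equation}\label{eq:schmidt}
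\cA(\Her_n,d)\le q^{n(n-d+1)}\qquad(1\le d\le n).
\end{equation}
He constructed codes meeting this bound except when $n$ and $d$ are both even and $4\le d\le n-2$; see also \cite{TZ21}. In the missing case, shortening his codes of order $n+1$ falls below \eqref{eq:schmidt} by a factor $q^{d-1}$.

Alternating matrices have even rank, so one considers $2d$-codes. For odd $n$, the largest such code has size $q^{n(n-2d+1)/2}$ and can be taken linear \cite{DG75}. For even $n$ the bound of \cite{DG75} is $q^{(n-1)(n-2d+2)/2}$. When $q$ is even it is attained, by the sets of forms underlying the nonlinear Kerdock and Delsarte--Goethals codes. Linear codes of even order were studied by Cooperstein \cite{C98} and by Gow and Quinlan \cite{GQ09}. The known ones have dimension $n(n-2d+1)/2$, which again leaves a gap of $q^{d-1}$. To our knowledge, their optimality for general $n$ was known only for $d\le2$ and for $2d=n$.

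In this paper we close both gaps. For every $q$ and $n$ we prove that
\begin{align}
\cA(\Her_n,d)&=q^{n(n-d+1)} &&(1\le d\le n),\label{eq:mainH}\\
\cA(\Alt_n,2d)&=q^{n(n-2d+1)/2} &&(2\le 2d\le n).\label{eq:mainA}
\end{align}
The additive problem is thereby solved in all four families.

Our construction uses the linearized Algebraic Geometry codes of Berardini and Caruso \cite{BC24}, in the explicit form given by Beelen, Berardini, Gruica and Montanucci \cite{BBGM26}. There one evaluates a Riemann--Roch space of a cyclic division algebra at several places of a function field, and the degree of the reduced norm bounds the total loss of rank. Two features of \cite{BBGM26} matter to us. An evaluation is specified by a single element of prescribed norm in a finite algebra, and, as their Kummer construction illustrates, this algebra need not be a field. We add an involution that exchanges the two ramified places of the division algebra. Restricting to self-adjoint elements roughly halves the dimension, but each loss of rank then occurs at two places. The resulting parameters are exactly those of \eqref{eq:schmidt}.

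Section~\ref{sec:prelim} recalls the evaluation of Ore polynomials and the rank bound. In Section~\ref{sec:param} we introduce the involution and compute the parameters of the self-adjoint codes (Theorem~\ref{thm:param}). Section~\ref{sec:explicit} contains the proof of \eqref{eq:mainH}, together with a sum-rank version (Theorem~\ref{thm:herm}). It also gives MRD codes for $q>2$ and every $n\ge5$ that are inequivalent to the twisted Gabidulin codes (Theorem~\ref{thm:mrd}). In Section~\ref{sec:alt} we bound the size of an additive group that avoids an algebraic cone (Theorem~\ref{thm:cw}) and deduce \eqref{eq:mainA} (Theorem~\ref{thm:alt}). Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

We only need the construction of \cite{BC24,BBGM26} for a constant extension of the rational function field. Those papers evaluate at rational places, while we also use places of degree two, so we include the proofs. Throughout, $\Omega$ is an algebraic closure of $\F_q$.

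\subsection{Ore polynomials and their evaluation}

Let $K=\F_q(t)$ and $L=\F_{q^n}(t)$, and let $\Phi$ be the automorphism of $L/K$ that acts as $a\mapsto a^q$ on $\F_{q^n}$. The cyclic algebra $L[T;\Phi]/\langle T^n-t\rangle$ contains the ring of Ore Laurent polynomials
\[
R=\bigoplus_{i\in\mathbb Z}\F_{q^n}T^i,\qquad Ta=\Phi(a)T,\qquad T^n=t.
\]
For $j\ge0$ we put
\[
\Lambda_j=\bigoplus_{i=-j}^{j}\F_{q^n}T^i.
\]
In the notation of \cite{BBGM26}, this is the Riemann--Roch space $\Lambda_{L,t}(E)$ of the divisor $E=\frac jn(\mathfrak q_0+\mathfrak q_\infty)$, where $\mathfrak q_0$ and $\mathfrak q_\infty$ are the zero and the pole of $t$.

For a field $F$ with $\F_q\subseteq F\subseteq\Omega$, let $V_F=\F_{q^n}\otimes_{\F_q}F$. We identify $\F_{q^n}$ with the first factor, and $\Phi$ acts on that factor only. The maps
\[
\Tr(v)=\sum_{l=0}^{n-1}\Phi^l(v),\qquad \N(v)=\prod_{l=0}^{n-1}\Phi^l(v)
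\]
take values in $1\otimes F$, which we identify with $F$. We shall use the algebra isomorphism
\begin{equation}\label{eq:coord}
V_\Omega\longrightarrow\Omega^{\mathbb Z/n\mathbb Z},\qquad a\otimes z\longmapsto(\Phi^l(a)z)_l.
\end{equation}
In these coordinates, multiplication operators are diagonal and $(\Phi v)_l=v_{l+1}$. The maps $\Tr$ and $\N$ are the sum and the product of the coordinates, so they are the trace and the norm of the $F$-algebra $V_F$. In particular the bilinear form $\Tr(vw)$ is nondegenerate. We denote the adjoint of an operator $X$ for this form by $X^\top$; in the coordinates \eqref{eq:coord} it is the transpose. If $F$ is finite, then $V_F$ is a product of finite extensions of $F$, and hence $\N\colon V_F^\times\to F^\times$ is surjective.

Every $u\in V_F^\times$ defines a ring homomorphism
\[
\varepsilon_u\colon R\longrightarrow\End_F(V_F),\qquad \sum_i f_iT^i\longmapsto\sum_i f_i\,(u\Phi)^i.
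\]
Since $\varepsilon_u(t)=\N(u)$, this is an evaluation at the point $t=\N(u)$.

\subsection{The rank bound}

The next proposition is the distance bound for linearized Reed--Solomon codes \cite{MP18}, with evaluation points in $\Omega$. The proof by the reduced norm follows \cite{BC24}. Places of higher degree were used for rank-metric codes by Sheekey \cite{Sh20}.

\begin{proposition}\label{prop:rank}
Let $f=\sum_{i=a}^b f_iT^i\in R$ be nonzero, and let $u_1,\dots,u_m\in V_\Omega^\times$ have distinct norms. Then
\[
\sum_{h=1}^m\dim\ker\varepsilon_{u_h}(f)\le b-a.
\]
\end{proposition}

\begin{proof}
We may assume $f_b\ne0$, and we work in the coordinates \eqref{eq:coord}. Over any field containing $\Omega$, two operators $u\Phi$ and $u'\Phi$ with $\N(u)=\N(u')\neq0$ are conjugate by a diagonal matrix $w$. Indeed, $w^{-1}(u\Phi)w=u'\Phi$ amounts to $w_{l+1}=w_lu'_l/u_l$ for all $l$, and this cyclic recursion is consistent because the norms agree. Such a conjugation fixes the diagonal operators $f_i$.

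Let $\Pi(t)=(1,\dots,1,t)\Phi$ and $M(t)=\sum_i f_i\Pi(t)^i$, a matrix over $\Omega[t,t^{-1}]$. By the previous paragraph, $\varepsilon_u(f)$ is conjugate to $M(\N(u))$. For the same reason, if $y$ is an indeterminate, then
\[
\det M(y^n)=\det\Big(\sum_{i=a}^b y^if_i\Phi^i\Big).
\]
The exponents of $y$ on the right lie between $na$ and $nb$, and the coefficient of $y^{nb}$ is $\det(f_b\Phi^b)\ne0$. Thus $\det M(t)$ is a nonzero Laurent polynomial with exponents between $a$ and $b$. It has at most $b-a$ zeros in $\Omega^\times$, counted with multiplicity.

If $M(\theta)$ has a kernel of dimension $\kappa$, then after a constant change of basis $\kappa$ columns of $M(t)$ are divisible by $t-\theta$. So $\theta$ is a zero of multiplicity at least $\kappa$, and the bound follows.
\end{proof}

\section{Self-adjoint codes and their parameters}\label{sec:param}

In this section we fix $\gamma\in\F_{q^n}^\times$ and write $c=\N(\gamma)\in\F_q^\times$.

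\begin{lemma}\label{lem:inv}
There is a unique anti-automorphism $f\mapsto f^*$ of $R$ that fixes $\F_{q^n}$ pointwise and satisfies $T^*=T^{-1}\gamma$. It is an involution, and for all $f\in R$ and $u\in V_\Omega^\times$ we have
\begin{equation}\label{eq:adj}
\varepsilon_u(f)^\top=\varepsilon_{\gamma/u}(f^*).
\end{equation}
\end{lemma}

\begin{proof}
The ring $R$ is generated by $\F_{q^n}$ and the unit $T$, subject to $Ta=\Phi(a)T$. The unit $T^{-1}\gamma$ satisfies the reversed relation $a\,T^{-1}\gamma=T^{-1}\gamma\,\Phi(a)$, so there is a unique anti-homomorphism with the stated values. Moreover $T^{**}=\gamma(T^*)^{-1}=T$, so it is an involution.

Both sides of \eqref{eq:adj} are anti-homomorphisms in $f$, and it suffices to compare them on generators. Multiplication operators are self-adjoint and $\Phi^\top=\Phi^{-1}$. This settles $f\in\F_{q^n}$, while for $f=T$ we find
\[
(u\Phi)^\top=\Phi^{-1}u=\big((\gamma/u)\Phi\big)^{-1}\gamma=\varepsilon_{\gamma/u}(T^*).\qedhere
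\]
\end{proof}

Our codes are evaluations of the $\F_q$-vector space
\[
H_j=\{f\in\Lambda_j: f^*=f\}.
\]

\begin{theorem}\label{thm:param}
We have $\dim_{\F_q}H_j=n(j+1)$. Let $u_1,\dots,u_s\in V_\Omega^\times$ have norms $\theta_1,\dots,\theta_s$, and assume that the $2s$ elements $\theta_1,\dots,\theta_s,c/\theta_1,\dots,c/\theta_s$ are distinct. Then every nonzero $f\in H_j$ satisfies
\[
\sum_{h=1}^s\rk\varepsilon_{u_h}(f)\ge sn-j.
\]
\end{theorem}

\begin{proof}
The involution is $\F_q$-linear, exchanges $\F_{q^n}T^i$ with $\F_{q^n}T^{-i}$, and is the identity for $i=0$. Hence the elements of $H_j$ are written uniquely as
\begin{equation}\label{eq:H}
f=a_0+\sum_{i=1}^j\big(a_iT^i+(a_iT^i)^*\big),\qquad a_0,\dots,a_j\in\F_{q^n}.
\end{equation}
This gives the dimension.

For $f\in H_j$, equation \eqref{eq:adj} shows that $\varepsilon_{u_h}(f)$ and $\varepsilon_{\gamma/u_h}(f)$ have the same rank. The $2s$ elements $u_h$ and $\gamma/u_h$ have distinct norms, so for $f\neq0$ Proposition~\ref{prop:rank} yields
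\[
2\sum_{h=1}^s\big(n-\rk\varepsilon_{u_h}(f)\big)\le2j.\qedhere
\]
\end{proof}

\begin{remark}
Since $t^*=c/t$, the involution acts nontrivially on $K$, with fixed field $K_0=\F_q(t+c/t)$. The pairs $\{\theta,c/\theta\}$ that we use lie over rational places of $K_0$. A place that is inert in $K$ will give Hermitian matrices over $\F_{q^2}$. A place that splits will give unrestricted matrices over $\F_q$.
\end{remark}

\section{Explicit optimal codes}\label{sec:explicit}

\subsection{Inert places and Hermitian codes}

Let $V=V_{\F_{q^2}}$, and let $v\mapsto\bar v$ be the automorphism of $V$ given by $a\otimes z\mapsto a\otimes z^q$. Its fixed ring is $\F_{q^n}$. It commutes with $\Phi$, hence also with $\Tr$ and $\N$.

\begin{construction}\label{con:herm}
The data are an $\F_q$-basis $b_1,\dots,b_n$ of $\F_{q^n}$, an integer $d$ with $1\le d\le sn$, and elements $\gamma\in\F_{q^n}^\times$ and $u_1,\dots,u_s\in V^\times$ such that
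\begin{itemize}
\item[(i)] $u_h\bar u_h=\gamma$ for every $h$;
\item[(ii)] the norms $\theta_h=\N(u_h)$ and their conjugates $\theta_h^q$ are $2s$ distinct elements of $\F_{q^2}$.
\end{itemize}
For $u\in V^\times$ and $f\in R$, define the $n\times n$ matrix over $\F_{q^2}$
\[
G_u(f)=\Big(\Tr\big(b_l\cdot\varepsilon_u(f)(b_m)\big)\Big)_{1\le l,m\le n}.
\]
The code is
\[
\cC=\big\{(G_{u_1}(f),\dots,G_{u_s}(f)): f\in H_{sn-d}\big\}.
\]
\end{construction}

For $s=1$ one can take any $u_1$ whose norm is not in $\F_q$, and define $\gamma$ by (i). The next lemma provides data for several blocks.

\begin{lemma}\label{lem:data}
Elements satisfying (i) and (ii) exist whenever $1\le s\le\lceil q/2\rceil$.
\end{lemma}

\begin{proof}
Choose $u\in V^\times$ whose norm $\theta$ generates $\F_{q^2}^\times$, and put $\gamma=u\bar u$. Then $c=\theta^{q+1}$ generates $\F_q^\times$. The equation $z^{q+1}=c$ has $q+1$ solutions in $\F_{q^2}$. A solution in $\F_q$ is a square root of $c$, so there is none for odd $q$ and exactly one for even $q$. The other solutions form $\lceil q/2\rceil$ conjugate pairs, and we take $\theta_1,\dots,\theta_s$ from different pairs.

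By Hilbert's Theorem 90, $\theta_h/\theta=\beta_h/\beta_h^q$ for some $\beta_h\in\F_{q^2}^\times$. Choose $w_h\in V^\times$ of norm $\beta_h$ and set $u_h=uw_h/\bar w_h$. Then $u_h\bar u_h=\gamma$ and $\N(u_h)=\theta_h$.
\end{proof}

The sum-rank weight of a tuple of matrices is the sum of their ranks.

\begin{theorem}\label{thm:herm}
The code $\cC$ of Construction~\ref{con:herm} is an $\F_q$-subspace of $(\Her_n)^s$ of dimension $n(sn-d+1)$, and its nonzero words have sum-rank weight at least $d$. No subgroup of $(\Her_n)^s$ with the latter property is larger. In particular, for all $q$ and $1\le d\le n$,
\[
\cA(\Her_n,d)=q^{n(n-d+1)}.
\]
\end{theorem}

\begin{proof}
Let $u$ be one of the $u_h$. Conjugation fixes the $b_l$ and the coefficients of $f$, so $\overline{G_u(f)}=G_{\bar u}(f)$. By \eqref{eq:adj} and condition (i),
\begin{equation}\label{eq:gram}
\overline{G_u(f)}^{\,\top}=G_{\gamma/\bar u}(f^*)=G_u(f^*).
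\end{equation}
Thus $G_u(f)$ is Hermitian when $f=f^*$. Its rank is that of $\varepsilon_u(f)$, because the trace form is nondegenerate.

Taking norms in (i) gives $c/\theta_h=\theta_h^q$, so (ii) is the hypothesis of Theorem~\ref{thm:param}. With $j=sn-d$, every nonzero $f\in H_j$ therefore gives a word of weight at least $d\ge1$. The evaluation map is injective, and $\dim\cC=n(sn-d+1)$.

For optimality, let $\cC'$ be a subgroup whose nonzero words have weight at least $d$. Write $d-1=an+b$ with $0\le b<n$. The words of $\cC'$ that vanish in the last $s-a-1$ blocks form a subgroup of index at most $q^{n^2(s-a-1)}$. A nonzero word of this subgroup has rank at least $b+1$ in block $a+1$, so by \eqref{eq:schmidt} the subgroup has at most $q^{n(n-b)}$ elements. Hence $|\cC'|\le q^{n(sn-d+1)}$.

The last assertion is the case $s=1$, which Lemma~\ref{lem:data} provides for every $q$.
\end{proof}

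\begin{example}
Suppose that $q+1$ does not divide $n$, and let $\zeta$ generate $\F_{q^2}^\times$. The norm of $u=1\otimes\zeta$ is $\zeta^n\notin\F_q$, so we may use this element with $s=1$. Put
\[
B_i(a)=\big(\Tr_{\F_{q^n}/\F_q}(a\,b_l\,b_m^{q^i})\big)_{l,m}.
\]
By \eqref{eq:H} and \eqref{eq:gram}, the code consists of the matrices
\[
B_0(a_0)+\sum_{i=1}^{n-d}\big(\zeta^iB_i(a_i)+\zeta^{qi}B_i(a_i)^\top\big),\qquad a_0,\dots,a_{n-d}\in\F_{q^n}.
\]
In the first case left open in \cite{S18}, namely $n=6$ and $d=4$, it has $q^{18}$ words. Shortening guarantees only $q^{15}$.
\end{example}

\begin{remark}
The trace constructions in \cite{S18} identify $\F_{q^2}^n$ with the field $\F_{q^{2n}}$. For even $n$, that field has no automorphism of order two acting nontrivially on $\F_{q^2}$. The algebra $V$ always has one. For even $n$ it is a product of two fields, which conjugation exchanges.
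\end{remark}

\subsection{Split places and MRD codes}

\begin{construction}\label{con:mrd}
Let $q>2$ and $1\le k\le n$. Choose $\gamma\in\F_{q^n}^\times$ with $\N(\gamma)\ne1$, and put $\gamma_i=\gamma\Phi(\gamma)\cdots\Phi^{i-1}(\gamma)$. We define $\cM_k=\varepsilon_1(H_{k-1})$. By \eqref{eq:adj} we have $\varepsilon_1((aT^i)^*)=(a\gamma_i\Phi^i)^\top$, so $\cM_k$ consists of the $\F_q$-linear maps of $\F_{q^n}$
\[
x\longmapsto a_0x+\sum_{i=1}^{k-1}\Big(a_ix^{q^i}+(\gamma_ia_ix)^{q^{n-i}}\Big),\qquad a_0,\dots,a_{k-1}\in\F_{q^n}.
\]
\end{construction}

For $k=2$ this is equivalent to one of Sheekey's twisted Gabidulin codes \cite{Sh16}. To treat larger $k$, call a space of $n\times n$ matrices over $\F_q$ \emph{field-linear} if it is stable under left multiplication, or under right multiplication, by an $\F_q$-subalgebra isomorphic to $\F_{q^n}$. Equivalences of codes are composed of multiplications by invertible matrices, field automorphisms and transposition, and all of these preserve field-linearity.

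\begin{theorem}\label{thm:mrd}
The space $\cM_k$ is an MRD code of dimension $nk$ and minimum rank $n-k+1$. If $3\le k\le(n+1)/2$, then every field-linear subspace of $\cM_k$ has dimension at most $n$. In this range $\cM_k$ is not equivalent to an $\F_{q^n}$-linear code, a generalized twisted Gabidulin code \cite{Sh16,LTZ18}, or a Trombetti--Zhou code \cite{TZ19}.
\end{theorem}

\begin{proof}
Since $c\neq1$, Theorem~\ref{thm:param} applies with $s=1$ and $u_1=1$. This proves the first assertion.

Assume now that $2(k-1)<n$, and write the elements of $\cM_k\otimes\Omega$ as matrices $X$ in the coordinates \eqref{eq:coord}. They are supported on the $2k-1$ distinct cyclic diagonals $(l,l+i)$ with $|i|<k$, and
\[
X_{l+i,l}=\Phi^l(\gamma_i)\,X_{l,l+i}\qquad(1\le i<k).
\]
Hence there are nonzero constants $\mu_{lm}$, independent of $X$, such that $X_{ml}=\mu_{lm}X_{lm}$ for all $l,m$. If $X=vw^\top$ and $v_l\ne0$, then $v_mw_l=\mu_{lm}v_lw_m$ for all $m$, so $w$ is determined by $v$ and $w_l$. Thus the matrices in $\cM_k\otimes\Omega$ whose columns lie in a given line form a space of dimension at most one. The same argument applies to rows.

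Let $W\subseteq\cM_k$ be stable under left multiplication by a subalgebra $E\cong\F_{q^n}$. The underlying $n$-dimensional space has dimension one over $E$. Therefore the primitive idempotents $e_1,\dots,e_n$ of $E\otimes\Omega\cong\Omega^n$ have rank one. In the decomposition
\[
W\otimes\Omega=\bigoplus_{l=1}^n e_l(W\otimes\Omega),
\]
each summand has dimension at most one by the previous paragraph, so $\dim W\le n$. Right multiplication is treated in the same way, using rows.

Finally, a generalized twisted Gabidulin code or a Trombetti--Zhou code of dimension $nk$ contains $\bigoplus_{i=1}^{k-1}\F_{q^n}\sigma^i$ for a generator $\sigma$ of the Galois group. This subspace is field-linear, and has dimension at least $2n$ when $k\ge3$. An $\F_{q^n}$-linear code is itself field-linear.
\end{proof}

\section{Codes of alternating matrices}\label{sec:alt}

For alternating matrices it is the upper bound that has to be improved. When $2d=n$, the right bound follows from the Chevalley--Warning theorem applied to the Pfaffian. For smaller $d$, the matrices of rank less than $2d$ are defined by many equations, and the sum of their degrees is too large to be of use. We replace this sum by the largest degree of a syzygy.

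\subsection{Additive groups avoiding a cone}

Let $S=\F_p[X_1,\dots,X_N]$, and let $I$ be a proper homogeneous ideal. Consider the minimal graded free resolution of $S/I$,
\begin{equation}\label{eq:res}
0\longrightarrow F_r\xrightarrow{\ \partial_r\ }\cdots\longrightarrow F_1\xrightarrow{\ \partial_1\ }F_0=S,\qquad F_i=\bigoplus_v S(-\delta_{i,v}).
\end{equation}
Here $\delta_{i,v}\ge1$ for $i\ge1$. We write $\Delta(I)$ for the largest of the $\delta_{i,v}$.

The following proof lifts the Frobenius map to this resolution. Counting points modulo $p$ by an alternating trace of Frobenius is a classical idea, for which we refer to Fulton \cite{F78}.

\begin{theorem}\label{thm:cw}
Let $\cC$ be an additive subgroup of $\F_q^N$ whose only element annihilated by all polynomials in $I$ is $0$. Then $|\cC|\le q^{\Delta(I)}$.
\end{theorem}

\begin{proof}
For a matrix $M$ over $S$, let $M^{(p^m)}$ be obtained by raising every entry to the power $p^m$. This operation respects matrix products. So the matrices $\partial_i^{(p)}$ define a complex on the graded free modules $\bigoplus_vS(-p\delta_{i,v})$, and the image of $\partial_1^{(p)}$ lies in $I$. By the comparison theorem, the identity of $S$ extends to a graded chain map from this complex to \eqref{eq:res}. That is, there are square matrices $\psi_i$ with
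\[
\psi_0=1,\qquad \partial_i\psi_i=\psi_{i-1}\partial_i^{(p)},
\]
where the entry $(\psi_i)_{v,w}$ is zero or homogeneous of degree $p\delta_{i,w}-\delta_{i,v}$. Recall that $q=p^e$, and set
\[
\Psi_i=\psi_i\psi_i^{(p)}\cdots\psi_i^{(p^{e-1})},\qquad P=\sum_{i=0}^r(-1)^i\tr\Psi_i\in S.
\]
Iterating the chain map identity gives $\partial_i\Psi_i=\Psi_{i-1}\partial_i^{(q)}$. Moreover, $\tr\Psi_i$ is a sum of terms
\begin{equation}\label{eq:term}
\prod_{m=0}^{e-1}\big((\psi_i)_{v_m,v_{m+1}}\big)^{p^m},\qquad v_e=v_0.
\end{equation}

We first compute $P$ on $\cC$. A nonzero term \eqref{eq:term} is homogeneous of degree $(q-1)\delta_{i,v_0}$, which is positive for $i\ge1$. Hence $P(0)=1$.

Let $x\in\cC$ be nonzero, and choose $g\in I$ with $g(x)\ne0$. After inverting $g$, the complex \eqref{eq:res} becomes a bounded exact complex of free modules, including at $F_0$, and so it splits. Its evaluation at $x$ is therefore an exact complex of $\F_q$-vector spaces. Since $x\in\F_q^N$, we have $\partial_i^{(q)}(x)=\partial_i(x)$, so the matrices $\Psi_i(x)$ form an endomorphism of this complex. The alternating trace of an endomorphism of an exact complex is zero. Thus $P(x)=0$, and
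\begin{equation}\label{eq:sum}
\sum_{x\in\cC}P(x)=1.
\end{equation}

Next we bound the degree of $P$ as a function on $\cC$. Let $x_1,\dots,x_\ell$ be an $\F_p$-basis of $\cC$, and write $x=\sum_h z_hx_h$ with $z\in\F_p^\ell$. For every $g\in S$ we have
\[
g(x)^{p^m}=g\Big(\sum_h z_hx_h^{(p^m)}\Big),
\]
which is a polynomial in $z$ over $\F_q$ of degree at most $\deg g$. Consequently a nonzero term \eqref{eq:term} agrees on $\cC$ with a polynomial in $z$ of degree at most
\[
\sum_{m=0}^{e-1}\big(p\delta_{i,v_{m+1}}-\delta_{i,v_m}\big)=(p-1)\sum_{m=0}^{e-1}\delta_{i,v_m}\le(p-1)e\Delta(I).
\]
A polynomial of degree less than $(p-1)\ell$ sums to zero over $\F_p^\ell$. Equation \eqref{eq:sum} therefore forces $\ell\le e\Delta(I)$.
\end{proof}

\subsection{The optimal size}

We use the following known properties of Pfaffian ideals. The $a$-invariant of a graded Cohen--Macaulay algebra is the negative of the least degree in which its graded canonical module is nonzero.

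\begin{lemma}[see \cite{KL80} and \cite{BH92}]\label{lem:pf}
Let $2\le2d\le n$. Over any field, let $S$ be the polynomial ring in the $\binom n2$ entries of a generic alternating $n\times n$ matrix, each of degree one. Let $I$ be generated by the Pfaffians of its principal $2d\times2d$ submatrices. Then $S/I$ is Cohen--Macaulay, with $a$-invariant $-n(d-1)$.
\end{lemma}

\begin{theorem}\label{thm:alt}
For all $q$ and $2\le2d\le n$, we have
\[
\cA(\Alt_n,2d)=q^{n(n-2d+1)/2}.
\]
\end{theorem}

\begin{proof}
Take $S$ and $I$ as in Lemma~\ref{lem:pf}, over $\F_p$, and put $N=\binom n2$. The zeros of $I$ in $\Alt_n$ are the matrices of rank less than $2d$. Theorem~\ref{thm:cw} thus applies to every additive $2d$-code.

Since $S/I$ is Cohen--Macaulay, applying $\Hom_S(-,S(-N))$ to \eqref{eq:res} gives the minimal free resolution of the canonical module of $S/I$ \cite[Secs.~3.3 and 3.6]{BH98}. The free modules in that resolution have generators in the degrees $N-\delta_{i,v}$. The canonical module vanishes in degrees below $n(d-1)$, so by minimality all these degrees are at least $n(d-1)$. Hence
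\[
\Delta(I)\le\binom n2-n(d-1)=\frac{n(n-2d+1)}2,
\]
which proves the upper bound.

For completeness we recall codes attaining it; compare \cite{DG75,C98,GQ09}. Consider the bilinear forms $\Tr(y\cdot\varepsilon_1(f)(x))$ on $\F_{q^n}$, where
\[
f=\sum_{i=d}^{n-d}f_iT^i,\qquad f_{n-i}=-\Phi^{n-i}(f_i).
\]
Each index $i<n/2$ contributes a free coefficient in $\F_{q^n}$. If $n$ is even, then $f_{n/2}$ ranges over the kernel of the trace to $\F_{q^{n/2}}$, which has dimension $n/2$. For both parities, these $f$ form a space of dimension $n(n-2d+1)/2$.

The forms are alternating. Indeed, for $y=x$ and $i<n/2$, the terms of indices $i$ and $n-i$ cancel by the $\Phi$-invariance of the trace. The middle term vanishes because $x\Phi^{n/2}(x)\in\F_{q^{n/2}}$. By Proposition~\ref{prop:rank}, a nonzero $f$ gives a form of rank at least $n-(n-2d)=2d$.
\end{proof}

This also measures exactly what is gained by the nonlinearity of the Delsarte--Goethals codes.

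\begin{corollary}
Let $n\ge4$ be even and $1\le d\le n/2$. The largest dimension of a binary linear code $\cC$ with $\RM(1,n)\subseteq\cC\subseteq\RM(2,n)$ and minimum distance at least $2^{n-1}-2^{n-1-d}$ is
\[
1+n+\frac{n(n-2d+1)}2.
\]
The Delsarte--Goethals code of this length and distance has $2^{d-1}$ times as many words.
\end{corollary}

\begin{proof}
Polarization identifies $\RM(2,n)/\RM(1,n)$ with $\Alt_n$ over $\F_2$. A coset of rank $2h$ has minimum weight $2^{n-1}-2^{n-1-h}$ \cite[Ch.~15]{MS77}, so the first assertion is Theorem~\ref{thm:alt} for $q=2$. The Delsarte--Goethals code consists of $2^{(n-1)(n-2d+2)/2}$ cosets \cite{DG75}, which gives the second.
\end{proof}

\section{Conclusion and further directions}\label{sec:conclusion}

We have determined the largest additive codes of Hermitian matrices (Theorem~\ref{thm:herm}) and of alternating matrices (Theorem~\ref{thm:alt}) for all parameters. The Hermitian construction also gave optimal sum-rank codes with up to $\lceil q/2\rceil$ blocks and, at split places, the MRD codes of Theorem~\ref{thm:mrd}.

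Our upper bounds depend on additivity. They do not determine the largest arbitrary Hermitian $d$-code for even $d$, or the largest arbitrary alternating code when $n$ is even and $q$ is odd. The latter question contains the existence problem for Kerdock sets in odd characteristic.

Two questions concern the codes constructed here. One is to find their rank distributions and an efficient decoder, for which the duality and decoding results of \cite{BCD26} are a natural starting point. The other is to carry the involution to the towers of function fields used in \cite{BBGM26}, in order to obtain good Hermitian sum-rank codes with arbitrarily many blocks over a fixed field.

\begin{thebibliography}{99}

\bibitem{BBGM26} P.~Beelen, E.~Berardini, A.~Gruica and M.~Montanucci, \emph{Explicit and asymptotically good constructions of Algebraic Geometry codes in the sum-rank metric}, arXiv:2606.09448, 2026.

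\bibitem{BC24} E.~Berardini and X.~Caruso, \emph{Algebraic geometry codes in the sum-rank metric}, IEEE Trans. Inform. Theory \textbf{70} (2024), 3345--3356.

\bibitem{BCD26} E.~Berardini, X.~Caruso and F.~Drain, \emph{Duality and decoding of linearized Algebraic Geometry codes}, arXiv:2603.11826, 2026.

\bibitem{BH92} W.~Bruns and J.~Herzog, \emph{On the computation of $a$-invariants}, Manuscripta Math. \textbf{77} (1992), 201--213.

\bibitem{BH98} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{C98} B.~N. Cooperstein, \emph{External flats to varieties in $\mathbb{PG}(\Lambda^2(V))$ over finite fields}, Geom. Dedicata \textbf{69} (1998), 223--235.

\bibitem{D78} P.~Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A \textbf{25} (1978), 226--241.

\bibitem{DG75} P.~Delsarte and J.-M. Goethals, \emph{Alternating bilinear forms over $GF(q)$}, J. Combin. Theory Ser. A \textbf{19} (1975), 26--50.

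\bibitem{F78} W.~Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. \textbf{42} (1978), 189--196.

\bibitem{GQ09} R.~Gow and R.~Quinlan, \emph{Galois extensions and subspaces of alternating bilinear forms with special rank properties}, Linear Algebra Appl. \textbf{430} (2009), 2212--2224.

\bibitem{KL80} H.~Kleppe and D.~Laksov, \emph{The algebraic structure and deformation of Pfaffian schemes}, J. Algebra \textbf{64} (1980), 167--189.

\bibitem{LTZ18} G.~Lunardon, R.~Trombetti and Y.~Zhou, \emph{Generalized twisted Gabidulin codes}, J. Combin. Theory Ser. A \textbf{159} (2018), 79--106.

\bibitem{MS77} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.

\bibitem{MP18} U.~Mart\'inez-Pe\~nas, \emph{Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring}, J. Algebra \textbf{504} (2018), 587--612.

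\bibitem{S10} K.-U. Schmidt, \emph{Symmetric bilinear forms over finite fields of even characteristic}, J. Combin. Theory Ser. A \textbf{117} (2010), 1011--1026.

\bibitem{S15} K.-U. Schmidt, \emph{Symmetric bilinear forms over finite fields with applications to coding theory}, J. Algebraic Combin. \textbf{42} (2015), 635--670.

\bibitem{S18} K.-U. Schmidt, \emph{Hermitian rank distance codes}, Des. Codes Cryptogr. \textbf{86} (2018), 1469--1481.

\bibitem{Sh16} J.~Sheekey, \emph{A new family of linear maximum rank distance codes}, Adv. Math. Commun. \textbf{10} (2016), 475--488.

\bibitem{Sh20} J.~Sheekey, \emph{New semifields and new MRD codes from skew polynomial rings}, J. Lond. Math. Soc. \textbf{101} (2020), 432--456.

\bibitem{TZ19} R.~Trombetti and Y.~Zhou, \emph{A new family of MRD codes in $\F_q^{2n\times2n}$ with right and middle nuclei $\F_{q^n}$}, IEEE Trans. Inform. Theory \textbf{65} (2019), 1054--1062.

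\bibitem{TZ21} R.~Trombetti and F.~Zullo, \emph{On maximum additive Hermitian rank-metric codes}, J. Algebraic Combin. \textbf{54} (2021), 151--171.

\end{thebibliography}
\end{document}
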